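\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Homothetic foliations by complex curves]
{Homothetic foliations by complex curves:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Chiossi and Nagy's local
classification of K\"ahler manifolds with a homothetic foliation by complex
curves. The holomorphic case is reduced to Darboux's theorem, and the
remaining case to the Ricci identity on the leaf space.
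\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\F$ be a foliation of a Riemannian manifold $(M,g)$, with tangent
distribution $\D^+$ and normal distribution $\D^-$. One says that $\F$ is
\emph{homothetic} \cite{Vai} when there is a closed one-form $\theta$, zero on
$\D^-$, such that
\begin{equation}\label{hom}
(L_Vg)(X,Y)=\theta(V)\,g(X,Y)
\end{equation}
for all sections $V$ of $\D^+$ and $X,Y$ of $\D^-$. The case $\theta=0$ is
that of Riemannian foliations. For the role of these notions in the theory of
harmonic morphisms see \cite{BW}.

Suppose now that $(M,g,J)$ is K\"ahler and that the leaves are complex. The
foliation is \emph{holomorphic} if $L_VJ$ takes values in $\D^+$ for every
section $V$ of $\D^+$. Riemannian foliations with complex leaves were studied
in \cite{N1,N2,MN}, and homothetic ones with totally geodesic leaves in
\cite{Jel,NO}. For leaves of complex dimension one Chiossi and Nagy obtained
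the following classification, of which we give a new proof.

\begin{teo}[\cite{CN}]\label{main}
Let $\F$ be a homothetic foliation by complex curves of a connected K\"ahler
manifold $(M,g,J)$. Then one of the following holds:
\begin{itemize}
\item[(i)] near each point of a dense open set, $M$ is a transversely
holomorphic twist of a K\"ahler manifold of Calabi type;
\item[(ii)] $M$ is locally the product of a Riemann surface and a K\"ahler
manifold;
\item[(iii)] $M$ is locally the product of a K\"ahler manifold and the twistor
space of a quaternion K\"ahler manifold of positive scalar curvature.
\end{itemize}
\end{teo}

\noindent
The models are recalled in section \ref{models}. More precisely, (i) holds if
$\F$ is holomorphic and (iii) if it is not, while (ii) is the special case of
(i) in which $\F$ is also Riemannian and totally geodesic.

To our knowledge the only earlier proof of the whole theorem is the original
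one. It handles non-holomorphic foliations by means of the curvature
identities of \cite{N2} and the structure theory of nearly K\"ahler manifolds
\cite{N1}. In the holomorphic case it solves one system of partial
differential equations for a twist that creates a Killing field, rescales the
metric, and then uses K\"ahler reduction to solve a second system for another
twist. None of these steps is needed below.

We work over a local leaf space $N$ and distinguish two cases, according to
whether $J|_{\D^-}$ descends to $N$. If it does, $N$ is K\"ahler, with K\"ahler
form $d\alpha$ say. Writing $\theta=d\ln z$ and subtracting $d(z\alpha)$ from
the K\"ahler form $\omega$ of $M$ leaves a closed form of rank two. Its Darboux
co-ordinates put $\omega$ in Calabi's form, and the twist is then read off
from $J$. If $J|_{\D^-}$ does not descend, the Ricci identity shows that
horizontal flows are holomorphic on the leaves. They also preserve area, so
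they are isometric. This produces a quaternion K\"ahler factor of $N$, and the
map $p\mapsto J_p$ identifies $M$ with the model in (iii). Apart from the
definitions of the models, we use only textbook facts, chiefly Darboux's
theorem and the local de Rham theorem.

Several ingredients have antecedents. Lemma \ref{alg} is the pointwise
argument with which the proof in \cite{CN} begins. The form $d(z\alpha)$ is the
minimal coupling term of Sternberg and Weinstein \cite{Ster,Wei}, applied to
totally geodesic homothetic foliations in \cite{NO}. Derdzinski and Park
\cite{DP} use Darboux co-ordinates for K\"ahler surfaces with two orthogonal
complex foliations, which covers the case $\theta=0$ in real dimension four.
That isometric horizontal flows give Killing fields on the fibres is classical
\cite[Chapter 9]{Besse}. Finally, the quaternionic structure of section
\ref{nonhol} is the one found in \cite{N1,Al,Ste}, where the starting point is
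a connection with parallel skew torsion.

\section{Homothetic foliations by complex curves}
K\"ahler forms are defined by $\omega=g(J\cdot,\cdot)$, and curvature by
$R(E,F)=[\nabla_E,\nabla_F]-\nabla_{[E,F]}$. Neighbourhoods are shrunk without
comment. We assume $\dim_{\mathbb R}M\geq4$, since otherwise there is nothing
to prove.

\subsection{Metrics of Calabi type and twistor spaces}\label{models}
Let $(N,g_N,J_N)$ be K\"ahler, with K\"ahler form $\omega_N$. Take a Hermitian
line bundle over $N$ with fibre norm $r$ and a connection form $\Theta$ such
that $d\Theta=\omega_N$. For a positive function $G$ with $G'<0$, Calabi's
construction \cite{Cal} gives the K\"ahler metric
\[
G(r)g_N-r^{-1}G'(r)(dr^2+r^2\Theta^2)
\]
off the zero section, with K\"ahler form $d(G(r)\Theta)$. As in \cite{CN}, the
term \emph{Calabi type} covers these metrics and also the products of $N$ with
a Riemann surface.

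Two local instances will suffice: the choice $G=-\ln r$, for which we put
$x=-\ln r$, and the product with a flat disc. Both live on $\Sigma\times N$,
where $\Sigma$ is a disc in the $(x,y)$-plane, and have the form
\begin{equation}\label{cal}
g_0=dx^2+\Theta^2+z\,g_N,\qquad \omega_0=dx\w\Theta+z\,\omega_N .
\end{equation}
In the first instance $z=x>0$ and $\Theta=dy+\alpha$, where $\alpha$ is a
one-form on $N$ with $d\alpha=\omega_N$. In the second $z=1$ and $\Theta=dy$.
The complex structure $J_0$ preserves $\D^+=T\Sigma$ and
$\D^-=\Ker dx\cap\Ker\Theta$. It lifts $J_N$ on $\D^-$, and
$\phi=dx+i\Theta$ has type $(1,0)$.

A \emph{twist} is a smooth complex function $w$ on $\Sigma\times N$ with
$|w|<1$. It defines the almost complex structure $J_w$ that preserves
$\D^\pm$, equals $J_0$ on $\D^-$, and for which
\[
\psi=\phi-w\bar\phi
\]
has type $(1,0)$. The twisted metric is $g_w=\omega_0(\cdot,J_w\cdot)$. The
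twist is \emph{transversely holomorphic} if $dw(J_0X)=i\,dw(X)$ for all $X$ in
$\D^-$. Equivalently $J_w=(1-S)^{-1}J_0(1-S)$, where the endomorphism $S$ of
$\D^+$ is given by $\phi\circ S=w\bar\phi$ and extended by zero. So these are
the definitions of \cite{CN}, up to complex conjugation of $w$.

A Riemannian manifold $(N_1^{4n},g_1)$ is \emph{quaternion K\"ahler} if it
carries a parallel bundle $Q\subset\End(TN_1)$, locally spanned by orthogonal
almost complex structures $J_1,J_2$ and $J_3=J_1J_2=-J_2J_1$, such that
\begin{equation}\label{qk}
[R(X,Y),K]=-\frac{\nu}{2}\sum_{a=1}^3\omega_a(X,Y)\,[J_a,K]
\qquad\text{for all }K\in Q .
\end{equation}
Here $\omega_a=g_1(J_a\cdot,\cdot)$ and $\nu$ is a constant, and the scalar
curvature is then $4n(n+2)\nu$. For $n\geq2$ equation \eqref{qk} is automatic.
For $n=1$ it is the usual requirement that $g_1$ be Einstein and half
conformally flat. See \cite{Sal} and \cite[Chapters 13, 14]{Besse}.

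Give $Q$ the metric $\langle\cdot,\cdot\rangle$ for which the $J_a$ are
orthonormal. The \emph{twistor space} $Z$ is the unit sphere bundle of $Q$. The
Levi-Civita connection splits $T_KZ$ as $TN_1\oplus K^\perp$. When $\nu>0$, the
standard K\"ahler structure of $Z$ consists of the metric
$g_1+\nu^{-1}\langle\cdot,\cdot\rangle$ and the complex structure acting as $K$
on $TN_1$ and as left multiplication by $K$ on $K^\perp$.

\subsection{The structure equations}\label{str}
From now on $(M,g,J)$ and $\F$ are as in theorem \ref{main}, and $\nabla$ is
the Levi-Civita connection. The letters $V,W$ denote vertical fields (sections
of $\D^+$) and $X,Y$ horizontal ones (sections of $\D^-$). Superscripts $\pm$
indicate components in $\D^\pm$.

Choose a foliation chart $U$, with projection $\pi:U\to N$ along the leaves,
on which $\theta=d\ln z$ for a positive function $z$. We identify $\D^-$ with
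$\pi^*TN$ and omit $\pi^*$ on tensors. Horizontal lifts of vector fields on $N$
are called \emph{basic}. If $X$ is basic then $[V,X]$ is vertical, so
\eqref{hom} says that $z^{-1}g(X,Y)$ is constant on the leaves for basic $X,Y$.
Hence
\[
g|_{\D^-}=z\,g_N
\]
for a metric $g_N$ on $N$. Let $\bnabla$ be the pull-back to $\D^-$ of the
Levi-Civita connection of $g_N$. Basic fields are parallel along the leaves, so
$\bnabla_VX=[V,X]^-$ for every horizontal $X$. A tensor on $\D^-$ descends to
$N$ exactly when it is parallel along the leaves, and likewise a sub-bundle.

Define endomorphisms of $\D^-$, tensorial in $V$ and globally defined, by
\[
A_VX=(\nabla_XV)^-,\qquad B_V=\tfrac12(A_V+JA_VJ).
\]

\begin{lema}\label{alg}
The following hold:
\begin{itemize}
\item[(i)] $B_V$ is skew-symmetric and anticommutes with $J$, and
$B_{JV}=JB_V$;
\item[(ii)] $\bnabla_VJ=2JB_V$;
\item[(iii)] at points where $B\neq0$ we have $\theta=0$;
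\item[(iv)] at points where $\theta=0$ we have $A=B$ and
\begin{equation}\label{br}
g([X,Y],V)=-2g(B_VX,Y).
\end{equation}
\end{itemize}
\end{lema}
\begin{proof}
From $\nabla J=0$ and \eqref{hom} we get
\[
A_{JV}=JA_V,\qquad A_V+A_V^*=\theta(V)\,\mathrm{id}.
\]
These give (i), as $B_V$ is the $J$-antilinear part of $A_V$. Since
$(\nabla_VX)^-=\bnabla_VX+A_VX$, the operator $\bnabla_V+A_V$ commutes with
$J$. Thus $\bnabla_VJ=JA_V-A_VJ$, which is (ii).

Let $\zeta$ be the vertical field dual to $\theta$. As $d\theta=0$, the
endomorphism $A_\zeta$ is symmetric, hence scalar, so
$B_\zeta=B_{J\zeta}=0$. Where $\theta\neq0$ the vectors $\zeta,J\zeta$ span
$\D^+$, and (iii) follows. Where $\theta=0$ both $A_V$ and $JA_V$ are
skew-symmetric, so they anticommute with $J$ and $A=B$. Then
$g(\nabla_XY,V)=-g(B_VX,Y)$, which gives \eqref{br}.
\end{proof}

Because $((L_VJ)X)^-=(\bnabla_VJ)X$, part (ii) shows that $\F$ is holomorphic
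if and only if $B$ vanishes identically.

\subsection{Horizontal flows and the quaternionic structure}\label{nonhol}
Let $M^*$ be the open set where $B\neq0$. On $M^*$ the map $V\mapsto B_V$ is
injective, since $B_{aV+bJV}=(a+bJ)B_V$. Moreover $\theta=0$ there, so we may
take $z=1$. Then $\pi$ is a Riemannian submersion, whence
$\bnabla_XY=(\nabla_XY)^-$ and
\begin{equation}\label{hor}
\bnabla_XJ=0 .
\end{equation}

\begin{lema}\label{flows}
On $M^*$, for basic $X,Y$,
\begin{itemize}
\item[(i)] $[R^N(X,Y),J]=-2JB_{[X,Y]^+}$;
\item[(ii)] if $|V|=1$ then $\bnabla_X(B_V)=fJB_V$ for some function $f$;
\item[(iii)] $B_{\dot c}$ is parallel along every geodesic $c$ of a leaf.
\end{itemize}
\end{lema}
\begin{proof}
The curvature of $\bnabla$ is the pull-back of $R^N$, so the Ricci identity for
$J|_{\D^-}$ reads
\[
\bnabla_E\bnabla_FJ-\bnabla_F\bnabla_EJ-\bnabla_{[E,F]}J
=[R^N(d\pi E,d\pi F),J].
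\]
Insert \eqref{hor} and lemma \ref{alg}(ii). The pair $(E,F)=(X,Y)$ gives (i),
and the pair $(X,V)$ gives
\begin{equation}\label{XB}
\bnabla_X(B_V)=B_{[X,V]}.
\end{equation}
Replacing $V$ by $JV$ in \eqref{XB} yields $B_{[X,JV]}=JB_{[X,V]}=B_{J[X,V]}$,
so $[X,JV]=J[X,V]$ by injectivity. Also $L_X\omega=d(X\lrcorner\,\omega)$
restricts to zero on each leaf, because $X\lrcorner\,\omega$ does. Thus $L_X$
preserves $\D^+$ and annihilates both $J|_{\D^+}$ and $\omega|_{\D^+}$, hence
also $g|_{\D^+}$. For $|V|=1$ this makes $[X,V]$ orthogonal to $V$, that is
$[X,V]=fJV$. Now (ii) follows from \eqref{XB}.

The vector fields that preserve $\D^+$ and $g|_{\D^+}$ form a Lie algebra,
which we have just seen contains the basic fields. As $[X,Y]^-$ is basic, it
contains $[X,Y]^+=[X,Y]-[X,Y]^-$. So $[X,Y]^+$ is a Killing field on each leaf,
and its inner product with $\dot c$ is constant along $c$. By \eqref{br} the
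function $g(B_{\dot c}X,Y)$ is constant for all basic $X,Y$, which is (iii).
\end{proof}

\begin{pro}\label{twistor}
If $\F$ is not holomorphic, then it is Riemannian, and near every point $M$ is
holomorphically isometric to an open subset of $N_0\times Z$. Here $N_0$ is
K\"ahler (possibly a point), $Z$ is the twistor space of a quaternion K\"ahler
manifold of positive scalar curvature, and the leaves correspond to the twistor
fibres.
\end{pro}
\begin{proof}
By lemma \ref{alg}(i) we have $((a+bJ)B_V)^2=(a^2+b^2)B_V^2$, so
\[
C=-B_V^2,\qquad |V|=1,
\]
is independent of $V$. It is symmetric and non-negative, and commutes with $J$
and with every $B_W$. On $M^*$ it is parallel: vertically by lemma
\ref{flows}(iii), and horizontally by lemma \ref{flows}(ii), since $JB_V$
anticommutes with $B_V$. The continuous function $\tr C$ is therefore constant
on each component of the non-empty set $M^*=\{\tr C>0\}$. Such a component is
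closed as well as open, so $M^*=M$. In particular $\theta=0$.

\smallskip
\emph{The splitting.} Let $\E_1$ be the eigenbundle of $C$ for an eigenvalue
$\lambda^2$ with $\lambda>0$, and $\E_0$ its orthogonal complement in $\D^-$.
Both are parallel, and invariant under $J$ and every $B_W$. By the local de Rham
theorem $N$ is a Riemannian product $N_0\times N_1$, with $\pi=(\pi_0,\pi_1)$
and $\E_k=\pi_k^*TN_k$.

Take a non-zero $X\in\E_1$, a unit vector $V$, and $Y=B_VX\in\E_1$. Then
$[X,Y]^+\neq0$ by \eqref{br}, while $R^N(X,Y)$ vanishes on $\E_0$. By lemma
\ref{flows}(i) so does $B_{[X,Y]^+}$, and hence every $B_W$. Thus $J|_{\E_0}$
is parallel, and descends to a K\"ahler structure on $N_0$.

\smallskip
\emph{The quaternionic structure.} For $|V|=1$ the endomorphisms
\[
J_1=J,\qquad J_2=\lambda^{-1}B_V,\qquad J_3=J_1J_2=\lambda^{-1}B_{JV}
\]
of $\E_1$ are anticommuting orthogonal complex structures, whose span $Q$ does
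not depend on $V$. By \eqref{hor} and lemma \ref{flows}(ii), their derivatives
along a basic field are $0,\ fJ_3,\ -fJ_2$. Along a unit-speed geodesic $c$ of a
leaf we may take $V=\dot c$. By lemmas \ref{alg}(ii) and \ref{flows}(iii) the
derivatives are then $2\lambda J_3,\ 0,\ -2\lambda J_1$. So $Q$ is parallel, and
descends to a parallel sub-bundle of $\End(TN_1)$.

\smallskip
\emph{The isometry.} Let $Z$ be the unit sphere bundle of $Q$ over $N_1$, and
define
\[
\Phi:U\to N_0\times Z,\qquad \Phi(p)=\bigl(\pi_0(p),\,J_p|_{\E_1}\bigr).
\]
This map covers $\pi$, and the vertical part of $d\Phi(E)$ is
$\bnabla_EJ|_{\E_1}$. By \eqref{hor} and lemma \ref{alg}(ii), $d\Phi$ sends
horizontal vectors to horizontal vectors, and
\begin{equation}\label{dphi}
d\Phi(V)=2\lambda J_3,\qquad d\Phi(JV)=2\lambda J_1J_3 .
\end{equation}
In particular $\Phi$ is a local diffeomorphism.

For $X,Y$ in $\E_1$, equation \eqref{br} gives
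$[X,Y]^+=-2\lambda\bigl(\omega_2(X,Y)V+\omega_3(X,Y)JV\bigr)$. On $\E_1$, lemma
\ref{flows}(i) therefore becomes
\[
[R^N(X,Y),J_1]=4\lambda^2\bigl(\omega_2(X,Y)J_3-\omega_3(X,Y)J_2\bigr).
\]
This is \eqref{qk} for $K=J_1$ and $\nu=4\lambda^2$. Both sides of \eqref{qk}
are linear in $K$ and independent of the basis $J_a$. As $p$ moves in a leaf,
$J_1$ fills an open subset of a fibre of $Z$, and such a subset spans the fibre
of $Q$. So \eqref{qk} holds for all $K$, and $N_1$ is quaternion K\"ahler with
$\nu=4\lambda^2>0$.

Finally, $d\Phi$ is complex linear and isometric on $\D^-$ by the definition of
$\Phi$. The same is true on $\D^+$ by \eqref{dphi}, since $\nu=4\lambda^2$.
\end{proof}

\subsection{Darboux co-ordinates and twists}\label{hol}
We first record which complex structures on the models \eqref{cal} arise by
twisting.

\begin{lema}\label{tw}
Let $J$ be an almost complex structure on $\Sigma\times N$ that preserves
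$\D^\pm$, equals $J_0$ on $\D^-$, and makes $\omega_0(\cdot,J\cdot)$ positive
definite. Then $J=J_w$ for a twist $w$, and $J$ is integrable if and only if $w$
is transversely holomorphic.
\end{lema}
\begin{proof}
Let $\psi=a\phi+b\bar\phi$ be a non-zero form of type $(1,0)$ for $J$. Then
\[
\tfrac i2\psi\w\bar\psi=(|a|^2-|b|^2)\,dx\w\Theta .
\]
Both $\frac i2\psi\w\bar\psi$ and $dx\w\Theta$ are positive on $(V,JV)$ for
$V\neq0$, so $|a|>|b|$. Dividing by $a$ we obtain $\psi=\phi-w\bar\phi$ with
$|w|<1$.

The $(1,0)$-forms of $J$ are spanned by $\psi$ and the differentials of
holomorphic co-ordinates on $N$. So $J$ is integrable exactly when
\[
d\psi=i(1+w)\,d\Theta-dw\w\bar\phi
\]
has no $(0,2)$-part. Now $d\Theta$ is $\omega_N$ or zero, hence of type $(1,1)$,
and $(1-|w|^2)\bar\phi=\bar\psi+\bar w\psi$. The condition is thus
$(dw)^{0,1}\w\bar\psi=0$. It says that $(dw)^{0,1}$ vanishes on $\D^-$, which is
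transverse holomorphy.
\end{proof}

\begin{pro}\label{calabi}
Suppose $\F$ is holomorphic. Near each point where $\theta\neq0$, and near each
interior point of $\{\theta=0\}$, the structure $(g,J)$ is a transversely
holomorphic twist of one of the models \eqref{cal}, with leaves tangent to
$\Sigma$.
\end{pro}
\begin{proof}
As $B=0$, the restriction $J|_{\D^-}$ descends to a $g_N$-orthogonal almost
complex structure $J_N$. It is integrable, because $d\pi\circ J=J_N\circ d\pi$
relates the two Nijenhuis tensors. We have
\[
\omega=\omega^++z\,\omega_N ,
\]
where $\omega^+$ is the wedge product of two one-forms spanning the annihilator
of $\D^-$. This annihilator contains $dz$, so
\begin{equation}\label{rank}
\omega^+\w\omega^+=0,\qquad dz\w\omega^+=0 .
\end{equation}
Both $d\omega^+$ and $dz\w\omega_N$ vanish on triples of horizontal vectors, so
$d\omega=0$ implies $d\omega_N=0$. Hence $N$ is K\"ahler, and we may write
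$\omega_N=d\alpha$ on $N$.

Consider the closed form
\[
\sigma=\omega-d(z\alpha)=\omega^+-dz\w\alpha .
\]
It equals $\omega$ on $\D^+$, and by \eqref{rank} it satisfies
$\sigma\w\sigma=0$ and $dz\w\sigma=0$. Thus $\sigma$ has constant rank two, and
Darboux's theorem gives $\sigma=dx\w dy$ for local functions $x,y$. Since
$\sigma$ is non-degenerate on $\Ker d\pi$, the map $(x,y,\pi)$ identifies a
neighbourhood with $\Sigma\times N$. Since $dz\w\sigma=0$, the function $z$
depends on $x,y$ only.

Near a point where $\theta\neq0$, complete $z$ to co-ordinates $(z,u)$ on
$\Sigma$ and write $\sigma=h\,dz\w du$. Replacing $(x,y)$ by $(z,\int h\,du)$ we
arrange that $x=z$, and then $\omega^+=dx\w(dy+\alpha)$. Near an interior point
of $\{\theta=0\}$ we take $z=1$, and then $\omega^+=dx\w dy$.

In both cases $\omega=\omega_0$. The distributions $\D^+=\Ker d\pi$ and
$\D^-=\Ker\omega^+$ are those of the model, and $J=J_0$ on $\D^-$. By lemma
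\ref{tw}, $J=J_w$ with $w$ transversely holomorphic, and
$g=\omega(\cdot,J\cdot)=g_w$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
If $\F$ is not holomorphic, proposition \ref{twistor} gives (iii). If it is,
proposition \ref{calabi} gives (i), because the union of $\{\theta\neq0\}$ and
the interior of $\{\theta=0\}$ is open and dense. If in addition $\F$ is
Riemannian and totally geodesic, then $A=B=0$ by lemma \ref{alg}(iv) and
$\nabla_VW$ is vertical. So $\D^+$ is $\nabla$-parallel, and the local de Rham
theorem gives (ii).
\end{proof}

\end{document}
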